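# A short self-contained proof of ergodicity and the law of large numbers for the East front

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blondel proved that the East process seen from its front converges to a unique invariant measure, and that the front satisfies a law of large numbers. We give a short proof of both results, for every density and every initial configuration with a front, directly from the graphical construction. The proof does not use the spectral gap, reversibility, the distinguished zero, or an iterated coupling.

## 1. Introduction

Fix $p\in(0,1)$ and put $q=1-p$. Each site of $\mathbb Z$ is empty ($0$) or occupied ($1$). The sites carry independent rate-one Poisson clocks, and each ring carries an independent *coin*, equal to $1$ with probability $p$ and to $0$ otherwise. A ring at $x$ is *legal* if $x+1$ is empty at that moment. At a legal ring, $x$ takes the value of the coin. Other rings do nothing. This is the East process $\eta(t)$.

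Let $\Omega=\{0,1\}^{\{1,2,\dots\}}$, with the product topology, and let $\mu$ be the product Bernoulli($p$) measure on $\Omega$. For $\omega\in\Omega$, we write $\mathbb P_\omega$ when the process starts with all negative sites occupied, the origin empty, and $\omega$ on the positive sites. The *front* and the *process seen from the front* are
$$X_t=\min\{x:\eta_x(t)=0\},\qquad Z(t)=\big(\eta_{X_t+k}(t)\big)_{k\ge1}\in\Omega .$$
By translation invariance, $Z$ is a Markov process. Its semigroup is $P_tf(\omega)=\mathbb E_\omega f(Z(t))$. Throughout, $C,c>0$ depend only on $p$ and may change from line to line.

**Theorem.** *For every $p\in(0,1)$ there is a probability measure $\nu$ on $\Omega$ with the following properties.*

**(a)** *For every continuous $f$, $P_tf\to\nu(f)$ uniformly on $\Omega$ as $t\to\infty$. The measure $\nu$ is the unique invariant law of $Z$, and $Z(t)$ converges in distribution to $\nu$ from every initial law.*

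**(b)** *Let $v=p\,\nu(\omega_1=0)-q$. Then $v<0$, and $X_t/t\to v$ holds $\mathbb P_\omega$-almost surely for every $\omega$. Moreover, for each $\varepsilon>0$, $\sup_\omega\mathbb P_\omega(|X_t-vt|\ge\varepsilon t)$ decays exponentially in $t$.*

**(c)** *For every $L\ge1$ and every event $B$ depending only on $(\omega_k)_{k\ge L}$, we have $|\nu(B)-\mu(B)|\le Ce^{-cL}$. Moreover, $\nu\ll\mu$.*

### Previous work

Part (a), the law of large numbers in probability, and part (c) are due to Blondel [2, Theorems 5.1, 5.2, 6.1 and Proposition 5.5]. Her proof starts from the positivity of the spectral gap [1, 3]. It extends the distinguished-zero method [1, 4] to functions of infinite support and deduces relaxation far behind the front. Ergodicity then comes from a long alternation of maximal and basic couplings, during which the spacing of the zeros must be controlled. The law of large numbers comes from approximate subadditivity and a fourth-moment computation.

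Ganguly, Lubetzky and Martinelli [7] built on Blondel's estimates to obtain a stretched-exponential rate in (a), almost sure convergence in (b), and a central limit theorem. See [8, Section 7.2] for a survey. Recent work on linear-time mixing for oriented models [5] and on the limit shape of the North-East model [9] also takes the spectral gap as an input.

### What is new

The contribution of this note is the proof, which quotes no result about the East model. There are three simplifications.

1. **No spectral gap is needed.** Long occupied intervals are unlikely, uniformly in time (Lemma 1). With a pigeonhole argument, this already forces the front to advance linearly (Lemma 2).
2. **Relaxation behind the front comes from one coin.** A site far behind the front has had a recent legal ring (Lemma 3). The coin used there cannot affect the sites to its right, and has not had time to affect the front (Lemma 4).
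3. **One inequality replaces the iterated coupling.** The limiting oscillation $\Delta(f)$ of $P_tf$ satisfies $\Delta(f)\le\rho\,\Delta(f)$ with $\rho<1$. The law of large numbers then follows from a Chernoff bound.

We do not reprove the rate of convergence or the central limit theorem of [7].

Several ideas are borrowed. For an initially empty site, Lemma 1 is the one-dimensional case of [6, Lemma 4.1], proved there with the distinguished zero. Our direct proof uses a conditioning like that in [6, Proposition 3.1]. Following a zero as if it were a front, averaging one site at a time, and overwriting the sites near the front by a prescribed sequence of rings all appear in [2]. The oscillation argument is a variant of Doeblin's.

## 2. Four facts about the graphical construction

**Orientation and continuity.** The evolution on a half-line $[y,\infty)$ is determined by the initial values, rings and coins on that half-line. Almost surely, infinitely many sites in both directions have no ring in $[0,t]$. They cut $\mathbb Z$ into finite intervals that evolve separately up to time $t$, and the front cannot cross them. So, for almost every realization of the rings and coins, each coordinate of $Z(t)$ depends on finitely many coordinates of $\omega$. By dominated convergence, $\omega\mapsto\mathbb E_\omega[f(Z(t));S]$ is continuous whenever $f$ is continuous and $S$ is an event defined by the rings and coins. In particular, $P_t$ preserves continuity.

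**Jumps of the front.** The front jumps by $-1$ at rate $q$ and by $+1$ at rate $p(1-Z_1(t))$. A jump from $y+1$ to $y$ occurs at a legal ring at $y$. The total rate is at most $1$, so the number of jumps in a time interval of length $t$ is stochastically dominated by a Poisson($t$) variable. Also,
$$\mathbb E_\omega X_t=\int_0^tP_s\beta(\omega)\,ds,\qquad\text{where }\beta(\omega)=p(1-\omega_1)-q. \tag{1}$$
For $\theta\in\mathbb R$ put
$$m_\theta(t)=\sup_\omega\mathbb E_\omega e^{\theta X_t}.$$
Then $m_\theta(t)\le\exp\big(t(e^{|\theta|}-1)\big)$, and the Markov property gives $m_\theta(s+t)\le m_\theta(s)m_\theta(t)$. Hence, for any $a\in\mathbb R$,
$$m_\theta(T)\le e^{aT}\text{ for some }T>0\quad\Longrightarrow\quad \sup_{t\ge0}e^{-at}m_\theta(t)<\infty. \tag{2}$$

**The last coin.** Let $R_y(s,t)$ be the event that $y$ has a legal ring during $(s,t]$. Let $\mathcal G_{y,s}$ be the $\sigma$-field generated by all ring times and all coins, except the coins at $y$ after time $s$. By orientation, the trajectories of the sites to the right of $y$ are $\mathcal G_{y,s}$-measurable. So are the times of the legal rings at $y$. On $R_y(s,t)$, the value $\eta_y(t)$ is the coin of the last legal ring at $y$ in $(s,t]$. Therefore
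$$\mathbb P_\omega\big(\eta_y(t)=1\mid\mathcal G_{y,s}\big)=p\qquad\text{on }R_y(s,t). \tag{3}$$

**Sweeps.** For $a<b$, say that $[a,b]$ is *swept* during a unit time interval if its only rings in that interval are one at each of $b-1,b-2,\dots,a$, in this order, all with coin $0$. If $b$ is empty at the start of a sweep, then all of $[a,b]$ is empty at the end. With $\ell=b-a$, a sweep has probability $\delta_\ell=e^{-\ell-1}q^\ell/\ell!$, which decreases in $\ell$.

## 3. The front advances, and the sites behind it keep updating

Let $V_y(t)$ be the event that $y$ is empty at some time in $[0,t]$, and let
$$D_y(t)=\inf\{j\ge0:\eta_{y+j}(t)=0\}.$$
Define $\lambda>0$ by $e^\lambda=p^{-1/2}$, put $K=1/(1-\sqrt p)$, and write $m=m_\lambda$.

**Lemma 1.** *For all $\omega$, $y$, $t$ and all integers $d\ge0$,*
$$\mathbb P_\omega\big(V_y(t),\,D_y(t)\ge d\big)\le p^d .$$
*Consequently, $\mathbb E_\omega[e^{\lambda D_y(t)};V_y(t)]\le K$.*

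*Proof.* Call the displayed event $W_{y,d}$, and let $d\ge1$. On $W_{y,d}$, the site $y$ was once empty and is occupied at time $t$. So it has had a legal ring, and $y+1$ was empty at that ring. Thus
$$W_{y,d}\subset W_{y+1,d-1}\cap R_y(0,t)\cap\{\eta_y(t)=1\}.$$
The first two events on the right belong to $\mathcal G_{y,0}$. By (3), $\mathbb P_\omega(W_{y,d})\le p\,\mathbb P_\omega(W_{y+1,d-1})$, and the first claim follows by induction. In particular $D_y(t)$ is almost surely finite on $V_y(t)$, and the expectation is at most $\sum_{d\ge0}e^{\lambda d}p^d=K$. ∎

**Lemma 2.** *For all $t\ge0$, $m(t)\le Ce^{-ct}$.*

*Proof.* We have $X_t\le y+D_y(t)$ for every $y$. Since $V_0(t)$ always holds, Lemma 1 with $y=0$ gives
$$m(t)\le K,\qquad \mathbb E_\omega[e^{\lambda X_t};X_t\ge n]\le\sum_{d\ge n}e^{\lambda d}p^d=Kp^{n/2}$$
for every integer $n\ge1$. With $y=-n$ it gives $\mathbb E_\omega[e^{\lambda X_t};V_{-n}(t)]\le Kp^{n/2}$. Setting $B_t=\{X_t<n\}\setminus V_{-n}(t)$, we obtain
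$$\mathbb E_\omega e^{\lambda X_t}\le 2Kp^{n/2}+p^{-n/2}\,\mathbb P_\omega(B_t). \tag{4}$$

Let $j\ge0$ be an integer. On $B_j$ we have $-n<X_j<n$, and a sweep of $[-n,X_j]$ during $(j,j+1]$ empties $-n$. Hence
$$\delta_{2n}\,\mathbb P_\omega(B_j)\le\mathbb P_\omega\big(V_{-n}(j+1)\setminus V_{-n}(j)\big).$$
The events on the right are disjoint as $j$ varies. So for every $\omega$ and every integer $T\ge1$, some $j<T$ satisfies $\mathbb P_\omega(B_j)\le1/(\delta_{2n}T)$. The Markov property at time $j$ and the bound $m\le K$ give $\mathbb E_\omega e^{\lambda X_T}\le K\,\mathbb E_\omega e^{\lambda X_j}$. By (4),
$$m(T)\le 2K^2p^{n/2}+\frac{Kp^{-n/2}}{\delta_{2n}T}.$$
Choosing first $n$ and then $T$ large makes this less than $1$. Now apply (2). ∎

**Lemma 3.** *For all $\omega$, $y$ and $0\le s<t$,*
$$\mathbb P_\omega\big(V_{y+1}(s)\setminus R_y(s,t)\big)\le K\,m(t-s).$$

*Proof.* Condition on the history up to time $s$, and suppose that $V_{y+1}(s)$ holds. Then $D=D_{y+1}(s)$ is almost surely finite, and the site $z=y+1+D$ is empty at time $s$. Start a second process $\eta'$ at time $s$ from $\eta(s)$ with all sites to the left of $z$ filled, and run it with the same rings and coins. Let $X'$ be its front.

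At all times $u\ge s$, the two processes agree on $[X'_u,\infty)$. Indeed, agreement on a fixed half-line persists by orientation. When $X'$ jumps from $x+1$ to $x$, the site $x+1$ is empty in both processes, so the ring at $x$ is legal in both and empties $x$ in both.

In particular, if $X'_t\le y$, then $R_y(s,t)$ occurs for $\eta$. So failure of $R_y(s,t)$ implies $X'_t-z\ge-D$. By Markov's inequality, this has conditional probability at most $e^{\lambda D}m(t-s)$. Integrate over $V_{y+1}(s)$ and use Lemma 1. ∎

## 4. Equilibrium far behind the front

**Lemma 4.** *There is a constant $A=A(p)$ such that the following holds. Let $k\ge1$, and let $g:\Omega\to[-1,1]$ be measurable and depend only on the coordinates greater than $k$. Then, for all $\omega$ and all $t\ge Ak$,*
$$\big|\mathbb E_\omega\big[(Z_k(t)-p)\,g(Z(t))\big]\big|\le Ce^{-ck}. \tag{5}$$

*Proof.* By Lemma 2, we can choose $A\ge1$ so that $e^{\lambda k}m(Ak)\le Ce^{-k}$ for all $k$. By the Markov property at time $t-Ak$, it suffices to treat $t=Ak$. Markov's inequality gives
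$$\mathbb P_\omega(X_t\ge-k)\le e^{\lambda k}m(t)\le Ce^{-k},\qquad \mathbb P_\omega(X_t\le-2t)\le e^{-2t}m_{-1}(t)\le e^{-(3-e)k}.$$
At most $2Ak$ values of $X_t$ remain. It therefore suffices to show that, for each integer $x\in(-2t,-k)$, the event $\{X_t=x\}$ contributes at most $Ce^{-ck}$ in absolute value to the expectation in (5).

Fix such an $x$, and put
$$y=x+k<0,\qquad s=t-k/3,\qquad R=R_y(s,t).$$
Let $F$ be the event that there are rings at the $k$ sites $y-1,y-2,\dots,x$ at increasing times in $(s,t]$. Its probability is at most the expected number of such sequences of rings, so
$$\mathbb P_\omega(F)\le\frac{(k/3)^k}{k!}\le(e/3)^k. \tag{6}$$

On $\{X_t=x\}$, the front has jumped from $y+1$ to $y$, at a legal ring at $y$. If $R$ fails, this ring occurred by time $s$, so $V_{y+1}(s)$ holds. Lemmas 3 and 2 give
$$\mathbb P_\omega\big(\{X_t=x\}\setminus R\big)\le K\,m(k/3)\le Ce^{-ck}. \tag{7}$$

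It remains to consider $H=\{X_t=x\}\cap F^c\cap R$. We show that its contribution is zero.

Suppose we alter the coins at $y$ after time $s$. This affects neither $F$ nor $R$. A site $j<y$ can first deviate from its original trajectory only at one of its own rings, and only after $j+1$ has deviated. So on $F^c$, the restriction of $\eta(t)$ to $(-\infty,x]$ is unchanged. That restriction determines whether $X_t=x$. Hence $H\in\mathcal G_{y,s}$.

On $H$ we have $Z_k(t)=\eta_y(t)$, while $g(Z(t))$ is a fixed function of $(\eta_j(t))_{j>y}$, which is $\mathcal G_{y,s}$-measurable. Since $H\subset R$, (3) yields
$$\mathbb E_\omega\big[(Z_k(t)-p)\,g(Z(t));H\big]=0 .$$
Together with (6) and (7), this proves the lemma. ∎

**Corollary 5.** *There are numbers $r_L\le Ce^{-cL}$ such that every continuous $h:\Omega\to[0,1]$ depending only on $(\omega_k)_{k\ge L}$ satisfies*
$$\limsup_{t\to\infty}\|P_th-\mu(h)\|_\infty\le r_L .$$

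*Proof.* By uniform approximation, we may assume that $h$ depends only on $\omega_L,\dots,\omega_M$ for some $M$. Let $h_k$ be $h$ averaged under $\mu$ over the coordinates less than $k$. Then $h_L=h$, $h_{M+1}=\mu(h)$, and
$$h_k-h_{k+1}=(\omega_k-p)\,g_k,\qquad\text{where } g_k=h_k|_{\omega_k=1}-h_k|_{\omega_k=0}.$$
Each $g_k$ satisfies the hypotheses of Lemma 4. Summing (5) over $L\le k\le M$ gives $\|P_th-\mu(h)\|_\infty\le\sum_{k\ge L}Ce^{-ck}=:r_L$ for all $t\ge AM$. ∎

## 5. Proof of the theorem

### Part (a)

For continuous $f$, write $\operatorname{osc}f=\max f-\min f$. As $t$ grows, $\max P_tf$ is nonincreasing and $\min P_tf$ is nondecreasing. So the limit
$$\Delta(f)=\lim_{t\to\infty}\operatorname{osc}P_tf$$
exists. We claim that there is $\rho<1$ such that
$$\Delta(f)\le\rho\,\operatorname{osc}f\qquad\text{for every continuous }f. \tag{8}$$
By an affine change of $f$, it suffices to prove $\Delta(f)\le\rho$ when $0\le f\le1$.

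Fix $L\ge1$ with $r_L\le q/4$. Let $S$ be the event that, during $(0,1]$, the interval $[0,L]$ is swept and the site $-1$ does not ring. Its probability is $\delta=e^{-1}\delta_L>0$. If $\omega_L=0$ and $S$ occurs, then the front stays at $0$ and all of $[0,L]$ is empty at time $1$. By orientation, $Z(1)$ then does not depend on $\omega_1,\dots,\omega_{L-1}$. Thus
$$h(\omega)=(1-\omega_L)\,\mathbb E_\omega\big[f(Z(1))\mid S\big]$$
is a continuous $[0,1]$-valued function of $(\omega_k)_{k\ge L}$. Considering the cases $\omega_L=0$ and $\omega_L=1$, we see that
$$\delta h(\omega)\le P_1f(\omega)\le\delta h(\omega)+1-\delta(1-\omega_L).$$
Apply $P_t$ to these inequalities and let $t\to\infty$. Corollary 5, used for $h$ and for $1-\omega_L$, gives
$$\Delta(f)\le2\delta r_L+1-\delta(q-r_L)\le1-\delta q/4=:\rho .$$
This proves (8).

Now apply (8) to the continuous function $P_sf$:
$$\Delta(f)=\Delta(P_sf)\le\rho\,\operatorname{osc}P_sf\xrightarrow[s\to\infty]{}\rho\,\Delta(f).$$
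Hence $\Delta(f)=0$, and $P_tf$ converges uniformly to a constant, which we call $\nu(f)$.

The map $f\mapsto\nu(f)$ is linear and positive, and $\nu(1)=1$. It therefore defines a probability measure on the compact space $\Omega$. This measure is invariant, because $\nu(P_sf)=\lim_tP_{t+s}f=\nu(f)$. For any initial law $\pi$, uniform convergence gives $\pi(P_tf)\to\nu(f)$. If $\pi$ is invariant, this forces $\pi=\nu$. ∎

### Part (b)

By (1) and part (a), $\mathbb E_\omega X_t/t\to\nu(\beta)=v$ uniformly in $\omega$. Jensen's inequality and Lemma 2 give $e^{\lambda\mathbb E_\omega X_t}\le Ce^{-ct}$, so $v<0$.

Fix $\varepsilon>0$, and choose $T>0$ with $|\mathbb E_\omega X_T-vT|\le\varepsilon T$ for all $\omega$. For $|\theta|\le1$,
$$e^{\theta X_T}\le1+\theta X_T+\theta^2X_T^2e^{|X_T|}.$$
By Poisson domination, $\mathbb E_\omega[X_T^2e^{|X_T|}]$ is at most a constant $C_T$ independent of $\omega$. So, for all sufficiently small $|\theta|$,
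$$m_\theta(T)\le1+\theta vT+|\theta|\varepsilon T+C_T\theta^2\le e^{(\theta v+2\varepsilon|\theta|)T}.$$
Take $\theta=\pm\theta_0$ with $\theta_0>0$ small. By (2) and Markov's inequality, there is $C_\varepsilon<\infty$ such that
$$\sup_\omega\mathbb P_\omega\big(|X_t-vt|\ge3\varepsilon t\big)\le C_\varepsilon\,e^{-\varepsilon\theta_0t}\qquad\text{for all }t\ge0 .$$
Since $\varepsilon$ is arbitrary, this is the claimed exponential bound. The Borel–Cantelli lemma gives $X_n/n\to v$ almost surely along the integers. The number of jumps in $[n,n+1]$ is dominated by a Poisson(1) variable, so it is almost surely $o(n)$, again by Borel–Cantelli. Hence $X_t/t\to v$ almost surely. ∎

### Part (c)

Part (a) and Corollary 5 give $|\nu(B)-\mu(B)|\le r_L$ for every cylinder event $B$ in $\sigma(\omega_k:k\ge L)$. The monotone class theorem extends this bound to the whole $\sigma$-field.

Finally, suppose $\mu(B)=0$. Let $B'$ be the set of configurations obtained from an element of $B$ by flipping any subset of the first $L-1$ coordinates. It is a finite union of $\mu$-null sets, and it depends only on $(\omega_k)_{k\ge L}$. So $\nu(B)\le\nu(B')\le r_L$. Letting $L\to\infty$ gives $\nu(B)=0$. ∎

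**Remark.** The coupling form of ergodicity in [2, Theorem 5.2] also follows. By (a), for each $M$, the total variation distance between the laws of $(Z_1(t),\dots,Z_M(t))$ under $\mathbb P_\omega$ and $\mathbb P_\sigma$ tends to $0$ uniformly in $\omega$ and $\sigma$. Let $M=M(t)\to\infty$ slowly enough, and take a maximal coupling.
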